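# The 5.5PN Term in the Gravitational Luminosity of Compact Binaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** The energy flux of two non-spinning point masses on a quasi-circular orbit is known through the 4.5 post-Newtonian (PN) order. We derive its 5.5PN coefficient for arbitrary mass ratio. Up to 4.5PN, every half-integer term comes from the propagation of linear waves in the field of the total mass. At 5.5PN, radiation reaction and new quartic multipole interactions must also be considered. Causality, time reversal and the locality of divergences reduce the unknown part of these interactions to one number, and Weyl's static solutions show that it vanishes. Two effects remain, a shift of the orbital radius and the dispersion of the chirp, and we compute both in closed form. They give a term that is absent from the usual resummed tail factor. The 5.5PN term of the phase follows. The 5PN coefficient is neither needed nor obtained.

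## 1. Introduction

The phase of the signal from an inspiralling compact binary is governed by the energy flux, or luminosity, $\mathcal L$. For masses $m_1,m_2$ we set $m=m_1+m_2$, $\mu=m_1m_2/m$, $\nu=\mu/m$, and write

$$
\mathcal L=\frac{32c^5}{5G}\nu^2x^5F(x),\qquad x=\left(\frac{GmW}{2c^3}\right)^{2/3}. \tag{1.1}
$$

Here $W$ is the instantaneous angular frequency of the $(2,2)$ mode at null infinity, defined by the full phase of that mode. A term $x^n$ in $F$, possibly multiplied by logarithms, is of order $n$PN.

Blanchet [1] gave $F$ to 3.5PN order, except for the mass-ratio dependence of the 3PN term, which was completed in [2]. Marchand, Blanchet and Faye [3] found the 4.5PN coefficient. Blanchet, Faye, Henry, Larrouturou and Trestini [4,5] then supplied the 4PN one. The resulting 4.5PN flux is the expression used in current comparisons with self-force calculations [6]. Higher orders are known in the limit $\nu\to0$ [7].

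Both the 3.5PN and the 4.5PN terms were obtained before the integer order preceding them. We do the same for the 5.5PN term. The result is Eq. (3.12).

The closest earlier work is that of Messina and Nagar [8]. They observed that the factorized waveform of Damour, Iyer and Nagar [9] contains the 4.5PN term, and they expanded it to 5.5PN in terms of the then unknown 4PN amplitude. That procedure attributes every half-integer term to the tail factor of linear waves. At 5.5PN this is no longer justified. The 2.5PN radiation reaction now combines with two tails, and there are quartic interactions $M^2\times Q_{ij}\times Q_{ij}$ and $M^2\times J_i\times Q_{ij}$ between the mass, the quadrupole and the angular momentum. We determine these contributions and find that they add $-\frac{255616}{1575}\pi\nu x^{11/2}$ to $F$.

We use the world-line description of a radiating source and the renormalization of its moments, due to Goldberger, Rothstein and Ross [10]. Its consequences for tails were developed in [11,12]; the resummation of [11] leaves out the quadrupole–quadrupole interactions needed here. The use of static solutions to constrain non-linear tidal couplings is borrowed from work on Love numbers [13].

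Like other calculations at such orders, this one concerns formal series. It rests on three standard premises.

1. At distances large compared with its size, the source can be replaced by a world-line with a local, covariant, time-reversal invariant action [10].
2. In dimensional regularization, the divergences at the world-line are removed by counterterms with the same properties [10].
3. The inspiral admits a two-timescale expansion. Its secular effects on the oscillating waves are the slow change of the source parameters and a slowly evolving supertranslation due to the memory [14].

The published inputs are the tail-of-tail logarithm [15], the binding energy and 4PN flux [4], and the subdominant modes [16]. From now on $G=c=1$.

## 2. General sources

The action of the source and field is

$$
S=S_{\rm EH}+\int d\tau\left(L_0-\tfrac12Q_{ij}E_{ij}+\cdots\right). \tag{2.1}
$$

Components refer to a Fermi–Walker frame along the world-line. The Lagrangian $L_0$ describes the isolated source, with energy $M$ and angular momentum $J$, and $E_{ij}=R_{0i0j}$ is the regularized tidal field. The dots stand for higher multipoles and for terms non-linear in the curvature. Below, $Q_{ij}$ means the total quadrupole, including any part induced by $E_{ij}$.

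Consider a source with constant $M$, constant $J$ along the third axis, and a constant quadrupole $q_0\,{\rm diag}(1,1,-2)$. Add a small quadrupole of azimuthal number two,

$$
Z=Q_{11}-Q_{22}-2iQ_{12}\propto e^{st}.
$$

At linear order such a perturbation cannot change a scalar or a vector attached to the world-line. It therefore leaves $M$, $J$, the proper time and the frame unaltered. Let $U$ and $\mathcal E$ be the same combination of components of the radiative quadrupole and of $E_{ij}$. We define

$$
U=s^2\,T(s)\,Z,\qquad \mathcal E=\Sigma(s)\,Z. \tag{2.2}
$$

In linearized gravity $T=1$ and $\Sigma=\frac25s^5$, the latter being the Burke–Thorne reaction field. The retarded solution at frequency $w>0$ is obtained by continuing from $s>0$ to $s=-iw$ through the right half-plane, so that $\ln s=\ln w-i\pi/2$.

By dimensional analysis, $T$ and $\Sigma/s^5$ are series in the three variables

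$$
Ms,\qquad iJs^2,\qquad q_0s^3. \tag{2.3}
$$

Their coefficients are polynomials in $\ln(sr_0)$ and $\ln(sb_0)$. The length $r_0$ is the renormalization scale, and $b_0$ fixes the origin of the retarded time $u=t-r-2M\ln(r/b_0)$. The polynomials are real, because reflection of the second axis conjugates $Z$, $U$ and $\mathcal E$ and reverses $J$.

We keep terms up to $M^3$ when $J$ and $q_0$ are absent, and up to $M^2$ in the terms linear in $J$ or $q_0$. Section 3 shows that this is enough.

The logarithms can be found without solving the field equations. A change of $b_0$ is a translation of $u$, so $b_0$ enters $T$ only through the factor $\exp[-2Ms\ln(sb_0)]$. A change of $r_0$ is compensated by a local change of the moment,

$$
\frac{dZ}{d\ln r_0}=-\gamma Z-\lambda\,\mathcal E. \tag{2.4}
$$

Locality means that $\gamma$ and $\lambda$ are polynomials in $M,J,q_0,s$. They are also even under time reversal, $(s,J)\to(-s,-J)$.

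Each variable in (2.3) is odd under time reversal, so the dimensionless $\gamma$ has even degree in these variables. The coefficient $\lambda$ has dimension (length)$^5$. Its possible monomials are $M^as^{a-5}$, $M^aJs^{a-3}$ and $M^aq_0s^{a-2}$, with non-negative powers of $s$. To our accuracy this leaves

$$
\gamma=\gamma_M(Ms)^2+\gamma_J(Ms)(iJs^2)+\gamma_Q(Ms)(q_0s^3),\qquad \lambda=\kappa M^2q_0, \tag{2.5}
$$

with real constants. The tail-of-tail logarithm gives $\gamma_M=214/105$ [10,15]. The values of $\gamma_J$ and $\gamma_Q$ are not needed for the derivation.

Since $U$ is independent of $r_0$, we have $\partial\ln T/\partial\ln r_0=\gamma+\lambda\Sigma$. Integration gives

$$
\ln T=-2Ms\ln(sb_0)+\left(\gamma+\tfrac25\kappa M^2q_0s^5\right)\ln(sr_0)+N, \tag{2.6}
$$

where $N$ is a polynomial in the variables (2.3) with real constant coefficients.

At $s=-iw$ all three variables are imaginary. Hence $\gamma$ is real, and the terms of odd degree in $N$ affect only the phase. These terms include the unknown finite parts of the quartic interactions. The part of $\ln|T|$ of odd degree is just

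$$
\pi Mw-\frac{\pi}{5}\kappa M^2q_0w^5 .
$$

We now show that $\kappa=0$. The corresponding counterterm is $M^2Q_{ij}E_{jk}E_{ki}$, the only scalar of this type. It has no time derivative, so its coefficient can be determined from a static problem. Take $J=Z=0$ and apply a constant tidal field $e_0\,{\rm diag}(1,1,-2)$. The trace-free part of $Q_{ik}E_{kj}$ does not vanish. Thus $dq_0/d\ln r_0$ contains a non-zero multiple of $\kappa M^2q_0e_0$.

Nothing else runs at this order. A rescaling of $e_0$ or of the time coordinate would require a dimensionless scalar, polynomial in the moments and at most linear in $E_{ij}$, and there is none. The only candidate for $dM/d\ln r_0$ is $Q_{ij}E_{ij}$. This carries no power of $G$, so it cannot arise from a divergent field integral.

The renormalized metric of this problem is static, axisymmetric and reflection symmetric. It is a formal series in powers of $r$ and $\ln(r/r_0)$. Introduce, order by order, Weyl's canonical coordinates: $\rho=(-g_{tt}g_{\varphi\varphi})^{1/2}$ and its conjugate $\zeta$, with $\zeta=0$ on the plane of symmetry. In these coordinates $V=\frac12\ln(-g_{tt})$ obeys the flat Laplace equation exactly.

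Put $R^2=\rho^2+\zeta^2$ and $\cos\vartheta=\zeta/R$. For a polynomial $p$ in $\ln(R/r_0)$,

$$
\nabla^2\left[R^n\,p\,P_l(\cos\vartheta)\right]=R^{n-2}P_l\left[p''+(2n+1)p'+(n-l)(n+l+1)p\right].
$$

For $p\ne0$ this vanishes only if $n=l$ or $n=-l-1$, and then only if $p$ is constant. So $V$ contains no logarithm, and therefore no explicit $r_0$. Its coefficient of $P_2/R^3$ has the form

$$
c_1q_0+c_2M^3+(c_3M^2q_0+c_4M^5)\,e_0+O(e_0^2),
$$

where the $c_i$ are pure numbers and $c_1\neq0$ by the Newtonian limit. This coefficient is defined by the geometry, so it cannot depend on $r_0$. It follows that $q_0$ does not run at first order in $e_0$, and $\kappa=0$.

Writing $T(-iw)=|T|e^{i\theta}$, we have obtained

$$
|T|^2=e^{2\pi Mw}\times\big(\text{terms of even degree in the variables (2.3)}\big), \tag{2.7}
$$

$$
\theta=2Mw\ln(wb_0)+{\rm const}\cdot Mw+\frac{\pi}{2}\gamma_M(Mw)^2+\cdots . \tag{2.8}
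$$

The dots in (2.8) are terms cubic in $M$ or containing $J$ or $q_0$. For the other mass and current multipoles we need only the case $J=q_0=0$. The same argument then gives (2.7), since the analogue of $\lambda$ for multipolarity $l$ requires at least $M^{2l+1}$.

The reaction field follows from energy conservation. On a stationary background the mean work done by the source equals the flux $|\dot U|^2/10$. Conversion into other multipoles is of second order in $J$ and $q_0$. Hence

$$
-{\rm Im}\,\Sigma=\tfrac25w^5|T|^2 . \tag{2.9}
$$

For $J=q_0=0$, write $\Sigma=\frac25s^5[1+Ms\,p_1+(Ms)^2p_2+\cdots]$, with $p_1,p_2$ real polynomials in $\ln(sr_0)$. At $s=-iw$, Eqs. (2.6) and (2.9) give

$$
{\rm Im}\,p_1=2\pi,\qquad {\rm Re}\,p_2=2\gamma_M\ln(wr_0)+{\rm const}.
$$

Up to real constants, therefore, $p_1=-4\ln(sr_0)$ and $p_2=2\gamma_M\ln(sr_0)$. It follows that

$$
{\rm Re}\,\Sigma=\tfrac25w^5\left\{4Mw\left[\ln(wr_0)+{\rm const}\right]+\pi\gamma_M(Mw)^2+\cdots\right\}. \tag{2.10}
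$$

The first term is the conservative part of the 4PN tail force of Blanchet and Damour [17].

Finally, let the source chirp slowly: $Z=qe^{-2i\phi}$, with $w=2\dot\phi$ and $q=q(w)$ real. Expanding about the current time, a linear filter with frequency response $K(w)$ gives the output

$$
Z\left[K+iK'\frac{\dot q}{q}+\frac i2K''\dot w\right] \tag{2.11}
$$

to first order in $\dot w/w^2$. Primes denote $d/dw$. For the tail kernel this is the post-adiabatic formula of [5].

Apply it to $K=w^2T(-iw)=e^{A+i\theta}$. Up to a constant phase,

$$
\begin{aligned}
\ln|U|&=\ln q+A-\theta'\dot w\,(\ln q+A)'-\tfrac12\theta''\dot w,\\
\arg U&=-2\phi+\theta+A'\frac{\dot q}{q}+\tfrac12\left(A''+A'^2-\theta'^2\right)\dot w .
\end{aligned} \tag{2.12}
$$

To the same order the observed frequency is $W=w-\theta'\dot w$. The third term of $\ln|U|$ is exactly what converts the argument $w$ into $W$. The flux in this mode is therefore

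$$
\mathcal L_{22}=\tfrac1{10}W^6\,q(W)^2\,|T(-iW)|^2\left(1-\theta''\dot w\right). \tag{2.13}
$$

The last factor describes dispersion. A wave emitted at time $t$ arrives at $u=t+\theta'(w)$, so the energy emitted in $dt$ is received in $du=(1+\theta''\dot w)\,dt$.

## 3. Point-particles

We first identify which interactions can contribute to half-integer orders through 5.5PN. Let $\Omega=\dot\phi$ be the orbital frequency and $\epsilon=\nu x^{5/2}$.

Assign to each term of the flux a pair $(a,b)$. The number $a$ counts the factors of $M$ produced by the non-linear field equations outside the world-line. The number $b$ counts the other moments, beyond the two present in any flux. Each action of the reaction field on the source also adds one to $b$.

A factor $M$ costs $M\Omega\sim x^{3/2}$. A factor $J$ or $Q_{ij}$ costs $J\Omega^2\sim Q\Omega^3\sim\epsilon$, and so does the reaction field. Higher moments cost further powers of $x^{1/2}$. That power is odd exactly when the azimuthal number of the moment is odd, and such moments occur in pairs in the flux. The PN corrections to the action (2.1) give integer powers of $x$. A term of class $(a,b)$ therefore has order

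$$
x^{(3a+5b)/2+j},\qquad j=0,1,2,\dots \tag{3.1}
$$

Integrals over the past of non-oscillating quantities are enhanced by $1/\epsilon$ and need separate consideration. The secular changes of $M$ and $J$ are included by using their current values. The memory acts as a supertranslation $u\to u-\alpha$ [14]. For a circular inspiral $\alpha$ is axisymmetric and of the order of the radiated energy, so $\Omega\alpha=O(\epsilon)$ and $\dot\alpha=O(\epsilon^2)$.

The flux per unit solid angle, once averaged over azimuth, varies only on the slow timescale. The supertranslation thus changes $\mathcal L$ by relative amounts of order $\alpha\dot{\mathcal L}/\mathcal L$ and $\dot\alpha$, both $O(\epsilon^2)$. It adds a slowly varying $O(\epsilon)$ term to the phase, which changes $W$ by a relative amount $O(\epsilon^2)$. Its effect on $F(x)$ is therefore that of a term with $b=2$, whose first half-integer order is 6.5PN.

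By (3.1), only the following classes remain.

- **Classes $(1,0)$ and $(3,0)$.** These describe linear waves in the field of $M$. They are given by (2.7) for every multipole.
- **Class $(0,1)$.** These are quadratic interactions without the mass, and radiation reaction without tails. They are instantaneous in the flux [18]. Instantaneous half-integer terms are odd under time reversal and vanish for circular orbits [3].
- **Class $(2,1)$ with $j=0$.** This first appears at 5.5PN. It involves only $M$ and the Newtonian $J$ and $Q_{ij}$, and it contributes only through the $(2,2)$ mode.

For the last class we can use a Newtonian binary of separation $r$. Put $z=re^{-i\phi}$ and $q=\mu r^2$, so that $Z=\mu z^2$ and $q_0=q/6$. Products of two oscillating quadrupoles have azimuthal number $0$ or $\pm4$ and do not enter the $(2,2)$ mode. The slow variation of $J$ and $q_0$ inside $T$ is of second order in $\epsilon$. The problem is thus the one solved in Sec. 2, and it remains to evaluate $q(W)$ and $\theta''\dot w$ in (2.13).

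The equation of motion from (2.1) is

$$
\ddot z=-\frac{mz}{r^3}-\frac12\mathcal E\bar z. \tag{3.2}
$$

To first order in $\epsilon$ its radial and tangential parts are

$$
\Omega^2=\frac{m}{r^3}+\frac q2\,{\rm Re}\,\Sigma,\qquad \frac{d(q\Omega)}{dt}=\frac{q^2}{2}\,{\rm Im}\,\Sigma .
$$

We use $Mw=2x^{3/2}$ and $q\Omega^3=\epsilon$ at leading order. The radial equation and (2.10) give, at fixed frequency,

$$
\frac{\delta q}{q}=\frac{q\,{\rm Re}\,\Sigma}{3\Omega^2}
=\frac{512}{15}\nu x^4\left[\ln(wr_0)+{\rm const}\right]+\frac{54784}{1575}\pi\nu x^{11/2}. \tag{3.3}
$$

The tangential equation, with $q\propto\Omega^{-4/3}$ and (2.9), gives

$$
\frac{\dot w}{w^2}=\frac{48}{5}\epsilon\left(1+4\pi x^{3/2}+\cdots\right).
$$

From (2.8), $w^2\theta''=4x^{3/2}+\frac{856}{105}\pi x^3$. In the classes $(1,1)$ and $(2,1)$ with $j=0$ we then have

$$
\theta''\dot w=\frac{192}{5}\nu x^4+\frac{48}{5}\left(16+\frac{856}{105}\right)\pi\nu x^{11/2}
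=\frac{192}{5}\nu x^4+\frac{40576}{175}\pi\nu x^{11/2}. \tag{3.4}
$$

The terms $x^4$ in (3.3) and (3.4) belong to the known 4PN flux. By (2.7) and (2.13), the only half-integer term not generated by the factor $e^{2\pi MW}$ is $\Delta\,\pi\nu x^{11/2}$, where

$$
\Delta=2\cdot\frac{54784}{1575}-\frac{40576}{175}=-\frac{255616}{1575}. \tag{3.5}
$$

In the notation of [9], this is a term $-\frac{63904}{1575}\pi\nu x^{11/2}$ in $\rho_{22}$.

We can now sum over modes. Let $H_{lk}$ be the amplitudes of [4,16], where $k$ is the azimuthal number and $H_{22}=1+O(x)$. Let $f_{lk}$ be the part of $\frac{k^2}{4}|H_{lk}|^2$ with integer powers of $x$, and put $f_k=\sum_lf_{lk}$ and $f=\sum_{k\ge1}f_k$.

Apart from (3.5), the flux in harmonic $k$ is $e^{2\pi k\eta}$ times a series in integer powers, with $\eta=x^{3/2}M/m$. Its half-integer part is therefore $\tanh(2\pi k\eta)f_k$. Through 5.5PN,

$$
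F_{\rm half}=2\pi\eta\,(2f+D)-\frac{8\pi^3}{3}\eta^3\sum_kk^3f_k+\Delta\,\pi\nu x^{11/2},
\qquad D=\sum_k(k-2)f_k . \tag{3.6}
$$

Only $M$, $f$ and $D$ through order $x^4$ are required. With $C$ the Euler constant, Ref. [4] gives

$$
\begin{aligned}
\frac Mm=1-\frac{\nu x}{2}\Big\{1&-\left(\tfrac34+\tfrac1{12}\nu\right)x+\left(-\tfrac{27}8+\tfrac{19}8\nu-\tfrac1{24}\nu^2\right)x^2\\
&+\left[-\tfrac{675}{64}+\left(\tfrac{34445}{576}-\tfrac{205}{96}\pi^2\right)\nu-\tfrac{155}{96}\nu^2-\tfrac{35}{5184}\nu^3\right]x^3\Big\},
\end{aligned} \tag{3.7}
$$

$$
\begin{aligned}
f={}&1-\left(\tfrac{1247}{336}+\tfrac{35}{12}\nu\right)x+\left(-\tfrac{44711}{9072}+\tfrac{9271}{504}\nu+\tfrac{65}{18}\nu^2\right)x^2\\
&+\Big[\tfrac{6643739519}{69854400}+\tfrac{16}3\pi^2-\tfrac{1712}{105}C-\tfrac{856}{105}\ln(16x)\\
&\qquad+\left(-\tfrac{134543}{7776}+\tfrac{41}{48}\pi^2\right)\nu-\tfrac{94403}{3024}\nu^2-\tfrac{775}{324}\nu^3\Big]x^3\\
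&+\Big[-\tfrac{323105549467}{3178375200}+\tfrac{232597}{4410}C-\tfrac{1369}{126}\pi^2+\tfrac{39931}{294}\ln2-\tfrac{47385}{1568}\ln3+\tfrac{232597}{8820}\ln x\\
&\qquad+\Big(-\tfrac{1452202403629}{1466942400}+\tfrac{41478}{245}C-\tfrac{267127}{4608}\pi^2+\tfrac{479062}{2205}\ln2+\tfrac{47385}{392}\ln3+\tfrac{20739}{245}\ln x\Big)\nu\\
&\qquad+\left(\tfrac{1607125}{6804}-\tfrac{3157}{384}\pi^2\right)\nu^2+\tfrac{6875}{504}\nu^3+\tfrac56\nu^4\Big]x^4 .
\end{aligned} \tag{3.8}
$$

The sum $D$ involves only modes with $k\neq2$. Put $\delta^2=1-4\nu$ and $\Lambda_k=C+\ln(2k)+\frac12\ln x$. Squaring the amplitudes in Eqs. (3.4) of [16] gives

$$
\begin{aligned}
f_{21}=\tfrac{1}{36}\delta^2x\Big\{&1+\left(-\tfrac{17}{14}+\tfrac{10}7\nu\right)x+\left(-\tfrac{2215}{7056}-\tfrac{7891}{882}\nu+\tfrac{853}{588}\nu^2\right)x^2\\
&+\Big[\tfrac{15707221}{727650}+\tfrac43\pi^2-\tfrac{428}{105}\Lambda_1+\left(-\tfrac{2373331}{29106}+\tfrac{205}{64}\pi^2\right)\nu-\tfrac{1712533}{232848}\nu^2+\tfrac{70787}{58212}\nu^3\Big]x^3\Big\},\\
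f_{33}=\tfrac{1215}{896}\delta^2x\Big\{&1+(-8+4\nu)x+\left(\tfrac{1003}{55}-\tfrac{6316}{165}\nu+\tfrac{1547}{165}\nu^2\right)x^2\\
&+\Big[\tfrac{103033003}{700700}+12\pi^2-\tfrac{156}{7}\Lambda_3+\left(\tfrac{255903}{2860}+\tfrac{41}{32}\pi^2\right)\nu-\tfrac{885641}{8580}\nu^2+\tfrac{14167}{858}\nu^3\Big]x^3\Big\},\\
f_{31}=\tfrac1{8064}\delta^2x\Big\{&1-\left(\tfrac{16}3+\tfrac43\nu\right)x+\left(\tfrac{437}{33}+\tfrac{80}{99}\nu-\tfrac{203}{99}\nu^2\right)x^2\\
&+\Big[-\tfrac{1137077}{6306300}+\tfrac43\pi^2-\tfrac{52}{21}\Lambda_1+\left(-\tfrac{496241}{25740}+\tfrac{41}{32}\pi^2\right)\nu+\tfrac{458099}{15444}\nu^2-\tfrac{4681}{7722}\nu^3\Big]x^3\Big\},\\
f_{44}=\tfrac{1280}{567}x^2\Big\{&(1-3\nu)^2+\left(-\tfrac{593}{55}+\tfrac{11702}{165}\nu-\tfrac{1448}{11}\nu^2+\tfrac{525}{11}\nu^3\right)x\\
&+\left(\tfrac{2187772}{55055}-\tfrac{261025727}{825825}\nu+\tfrac{95748634}{117975}\nu^2-\tfrac{4466169}{6292}\nu^3+\tfrac{1119423}{7865}\nu^4\right)x^2\Big\}.
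\end{aligned} \tag{3.9}
$$

Five further modes have the form $f_{lk}=c_{lk}\,\delta^2(1-2\nu)\,x^3\,(1-2\nu+2h_{lk}x)$, with the following coefficients.

| $(l,k)$ | $c_{lk}$ | $h_{lk}$ |
|---|---|---|
| $(4,3)$ | $729/4480$ | $(-468+1267\nu-524\nu^2)/132$ |
| $(4,1)$ | $1/282240$ | $(-404+1011\nu-332\nu^2)/132$ |
| $(5,5)$ | $9765625/2433024$ | $(-263+688\nu-256\nu^2)/39$ |
| $(5,3)$ | $2187/450560$ | $(-207+464\nu-88\nu^2)/39$ |
| $(5,1)$ | $1/127733760$ | $(-179+352\nu-4\nu^2)/39$ |

The last three are $f_{lk}=c_{lk}(1-5\nu+5\nu^2)^2x^4$, with $c_{54}=\frac{4096}{13365}$, $c_{66}=\frac{26244}{3575}$ and $c_{64}=\frac{131072}{9555975}$. Adding all of them with weight $k-2$, we find

$$
\begin{aligned}
D={}&\tfrac{85}{64}\delta^2x+\left(-\tfrac{57143}{9072}+\tfrac{65167}{3024}\nu+\tfrac{14437}{756}\nu^2\right)x^2\\
&+\left(-\tfrac{299786605}{25546752}+\tfrac{689133623}{9580032}\nu-\tfrac{75972787}{580608}\nu^2-\tfrac{48777347}{1596672}\nu^3\right)x^3\\
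&+\Big\{\tfrac{16585606694059}{67805337600}-\tfrac{23212353748057}{23471078400}\nu+\tfrac{13571234029}{311351040}\nu^2+\tfrac{166985699}{648648}\nu^3+\tfrac{6083939}{216216}\nu^4\\
&\qquad+\delta^2\left[\left(\tfrac{5455}{336}+\tfrac{10127}{6144}\nu\right)\pi^2+\tfrac{8011}{70560}\Lambda_1-\tfrac{47385}{1568}\Lambda_3\right]\Big\}x^4 .
\end{aligned} \tag{3.10}
$$

Similarly,

$$
\sum_kk^3f_k=8f+\sum_k(k^3-8)f_k=8-\left(\tfrac{5539}{1344}+\tfrac{42205}{336}\nu\right)x+O(x^2). \tag{3.11}
$$

Substitution into (3.6) gives the 5.5PN term of the luminosity:

$$
\boxed{
\begin{aligned}
\mathcal L_{\rm 5.5PN}={}&\frac{32c^5}{5G}\nu^2x^5\cdot\pi x^{11/2}\bigg\{\frac{8399309750401}{101708006400}+\frac{177293}{1176}C\\
&+\frac{8521283}{17640}\ln2-\frac{142155}{784}\ln3+\frac{177293}{2352}\ln x\\
&+\bigg(-\frac{13123214296933}{2086318080}-\frac{46703}{21504}\pi^2+\frac{4192381}{4410}C\\
&\qquad+\frac{1727423}{1470}\ln2+\frac{142155}{196}\ln3+\frac{4192381}{8820}\ln x\bigg)\nu\\
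&+\left(\frac{23204046979}{25945920}-\frac{33415}{768}\pi^2\right)\nu^2\\
&+\frac{22604642545}{27675648}\nu^3+\frac{2006875105}{20756736}\nu^4\bigg\}.
\end{aligned}} \tag{3.12}
$$

Numerically, the braces equal

$$
305.238+75.380\ln x+(-4151.503+475.327\ln x)\,\nu+464.906\,\nu^2+816.770\,\nu^3+96.685\,\nu^4 .
$$

The definition of $x$ matters at this order. The conventional phase variable in Eq. (7) of [4] leaves the term $\frac{428}{105}\pi x^3$ of $\theta$ inside $H_{22}$. If $x$ is defined from that variable instead, one must add $-\frac{27392}{105}\nu$ inside the braces of (3.12).

The mode sum can be compared with several known results. At $\nu=0$, Eq. (3.12) is the black-hole perturbation result of Tanaka, Tagoshi and Sasaki [7]. At lower orders, Eq. (3.6) reproduces the 1.5PN, 2.5PN, 3.5PN and 4.5PN terms of [3,4] for all $\nu$. If $M$ is replaced by $m$ in $\eta$, it gives instead the coefficients $-\frac{535}{24}$, $\frac{176419}{1512}$ and $\frac{19897}{378}$ printed in [1], which were later corrected.

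These comparisons do not test $\Delta$, and we know of no independent calculation of it. However, the equations that give $\Delta$ also apply to the class $(1,1)$, where they can be tested against the 4PN mode $H_{22}$ of [4].

For this test we need $\gamma_J$ and $\gamma_Q$. Take the cubic terms of [19], given in Eq. (2.9) of [5], and keep the parts with one constant moment $J$ or $q_0$. They give $\gamma_J=-\frac43$ and a contribution $\frac47$ to $\gamma_Q$. The non-local source term in Eq. (2.14) of [20] adds $-\frac{24}7$, so $\gamma_Q=-\frac{20}7$.

The near-zone logarithms must cancel $r_0$, turning $\ln(wr_0)$ into $\ln(wr)=\frac12\ln x+{\rm const}$. The coefficient of $\nu x^4\ln x$ in $H_{22}$ then receives contributions from $\gamma_M$, $\gamma_J$, $\gamma_Q$ and (3.3), in that order:

$$
-\frac{428}{105}\left(\frac{55}{42}-1\right)+\frac{16}3-\frac{80}{21}+\frac{256}{15}=\frac{7642}{441}. \tag{3.13}
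$$

The bracket contains the 1PN corrections to the amplitude and to $M^2$.

The coefficient of $i\pi\nu x^4$ has three sources. The first three terms of (3.13) come from $\ln s$, and contribute minus their sum, $-\frac{578}{2205}$. The tail $2\pi x^{3/2}$ times the known term $-24i\nu x^{5/2}$ contributes $-48$. Finally, with $A=2\ln w+\pi Mw$, the last two terms of $\arg U$ in (2.12) equal $(\dot w/w^2)(-\frac53+\frac23\pi Mw)$, which contributes $-64+\frac{64}5$. The total is

$$
-\frac{578}{2205}-48-64+\frac{64}5=-\frac{219314}{2205}. \tag{3.14}
$$

Both (3.13) and (3.14) agree exactly with Eq. (11) of [4].

We end with the phase. Applying (2.11) to $\Sigma$ carries the tangential part of (3.2) one order further:

$$
\frac{d}{dt}\left(q\Omega-\tfrac14q^2\,{\rm Re}\,\Sigma'\right)=\tfrac12q^2\,{\rm Im}\,\Sigma . \tag{3.15}
$$

The bracket is $\partial L/\partial\Omega$, and the radial equation is $\partial L/\partial r=0$, for

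$$
L=\tfrac12q\Omega^2+\frac{m\mu}{r}-\tfrac18q^2\,{\rm Re}\,\Sigma\big|_{w=2\Omega}.
$$

By (2.10), $L$ contains the term $-\frac{6848}{525}\pi m\nu^2x^{13/2}$. The energy $E=\Omega\,dL/d\Omega-L$ therefore contains

$$
E_{\rm 5.5PN}=-\frac{\mu x}{2}\cdot\frac{27392}{315}\pi\nu x^{11/2}. \tag{3.16}
$$

This agrees with the known conservative 5.5PN dynamics [21], which checks the force used in (3.3).

By (2.9) and (3.15), $-dE(w)/dt$ equals the right side of (2.13), evaluated at $w$ and without its last factor. Since $W(u)=w(u-\theta')$, the observed chirp rate acquires the same factor $1-\theta''\dot w$ as the flux. Thus $dE(W)/du=-\mathcal L$ holds in the classes $(1,1)$ and $(2,1)$ with $j=0$, where $E$ is the conservative energy evaluated at the wave frequency. For the class $(1,1)$ this is Trestini's 4PN result [22].

For the other classes we adopt the balance law as in [4], and we omit horizon absorption. The half-phase is $\psi=-\int W\,dE/(2\mathcal L)$. Neither $E$ nor $F$ has a 0.5PN term, so their 5PN terms do not enter the 5.5PN coefficient of $\psi$. Using Eqs. (3) and (4) of [4] together with (3.12) and (3.16), we obtain

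$$
\begin{aligned}
\psi_{\rm 5.5PN}=-\frac{\pi x^3}{32\nu}\big[&-1494.24+84.042\ln x+(5073.09+312.007\ln x)\,\nu\\
&-2106.95\,\nu^2+17.976\,\nu^3-3.406\,\nu^4\big].
\end{aligned} \tag{3.17}
$$

The mass-ratio dependence of the 5PN coefficient is now the only missing part of the point-particle luminosity through 5.5PN order.
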